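# Structural Stability or Chaos: A Density Theorem for Non-Autonomous Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a density theorem for smooth differential equations in any finite dimension, with arbitrary bounded dependence on time. On an isolating region, every equation $x'=f(x,t)$ either becomes structurally stable under an additive forcing of small size $\eta$, or has an affine perturbation of size $O(\eta)$ with entropy at least $c\eta^2$. The second alternative cannot occur for scalar equations, planar cooperative or competitive systems, or cascades of these. For such systems, an open and dense set of forcings therefore gives structural stability. This is a non-autonomous counterpart of Peixoto's theorem. We also show that the critical rates of a generically forced non-chaotic system form a set of Hausdorff dimension zero. For dissipative periodic equations, the alternatives sharpen to Morse–Smale dynamics or a horseshoe, under small periodic perturbations of long period.

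**Keywords:** Critical transitions, non-autonomous systems, structural stability, topological entropy, Yomdin theory

**MSC2020:** 37C60, 37C20, 34D30, 37B40, 34D09.

## 1 Introduction

A critical transition is a qualitative change in the solutions of a time-dependent system

$$x'=F(x,\gamma(\mu t),t),\qquad x\in\mathbb R^n, \tag{1.1}$$

which occurs as a parameter, for example the rate $\mu$ of a ramp $\gamma$, passes a critical value. If $F$ does not depend on its last argument, the past and future systems are autonomous, and transitions can be related to orbits connecting their invariant sets [1, 28]. Jelbart [12] extended this picture to slow dependence on the last argument. He located transitions with Melnikov integrals built from a decaying solution of the adjoint variational equation. For general time dependence, the detailed theory is largely confined to scalar equations with concavity properties [8, 17].

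The notion of a critical value presupposes that criticality is exceptional, so that a small perturbation can remove it. For autonomous flows on closed orientable surfaces, this is Peixoto's density theorem [19]. The study of structural stability for non-autonomous equations

$$x'=f(x,t) \tag{1.2}$$

was begun by Lerman and Shilnikov [16], following an idea of Andronov. Sufficient conditions for structural stability and shadowing are known [7, 14, 15], as is the genericity of mode-locking for forced circle maps [31]. To our knowledge, no density theorem for structural stability is available for (1.2), even for general scalar equations.

The difficulty is uniformity in time. There is no finite list of equilibria and cycles to make hyperbolic and transversal. Moreover, the map $x\mapsto x'-f(x,\cdot)$ on bounded functions need not be Fredholm, so the Sard–Smale theorem does not apply.

The aim of this work is to show that *chaos is the only obstruction to removing criticality*, in every dimension. We assume no limit systems, time-scale separation, recurrence or concavity. The result is modelled on the weak Palis conjecture, according to which every diffeomorphism is approximated by Morse–Smale diffeomorphisms or by diffeomorphisms with a horseshoe. That statement was proved in the $C^1$ topology by Pujals and Sambarino [22] for surfaces, and by Crovisier [4] in general; see [5] for a survey. Our perturbations depend on time, but they are affine in $x$, and hence $C^\infty$-small in $x$.

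The proof removes two kinds of degeneracy. *Tangencies* are removed using Yomdin's parametrisation and quantitative Sard theorems [29, 30]. This gives a bound similar in spirit to Wegner's estimate for random operators [27]. *Neutral solutions*, along which some tangent vector neither grows nor decays, are the main problem. We show that they force the volume of the manifold of solutions to grow at a rate of order $s$ under one of the two perturbations $\pm sx$. A random forcing can absorb both perturbations at a combined cost of order $s^2$. Thus persistent neutral solutions produce entropy. The device of pairing two opposite shifts to cancel their first-order cost comes from Pfister's proof of the Mermin–Wagner theorem [20].

Section 2 contains the definitions and Section 3 the main results. The finite-time estimates are developed in Section 4, and the proofs are completed in Section 5. In Section 6 we apply the results to scalar equations and cascades, and show that the chaotic alternative is needed already in the plane. Section 7 concludes.

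## 2 Setup and assumptions

Let $\mathcal F$ be the class of maps $f:\mathbb R^n\times\mathbb R\to\mathbb R^n$ which are measurable in $t$ and $C^\infty$ in $x$, and for which every $D_x^jf$, $j\ge0$, is bounded on $B\times\mathbb R$ for every ball $B$. Norms $\|f\|_{C^j(B)}$ refer to $x$-derivatives and are uniform in $t$. The space of bounded continuous forcings $p:\mathbb R\to\mathbb R^n$, with the supremum norm, is denoted by $C_b$. We abbreviate $f(x,t)+sx+p(t)$ to $f+sx+p$.

Fix a compact set $K\subset\mathbb R^n$, and let $K_a$ be its closed $a$-neighbourhood. Along a solution $x$ of (1.2) we consider the variational and adjoint equations

$$v'=D_xf(x(t),t)\,v,\qquad \psi'=-D_xf(x(t),t)^{\mathrm T}\psi .$$

The pairing $\psi(t)\cdot v(t)$ is constant.

**Definition 2.1.** We call $f$ *regular on $K$* if there are $T,a>0$ such that

$$\max_{|t-t_0|\le T}|\psi(t)|\ \ge\ 2|\psi(t_0)| \tag{2.1}$$

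for every $t_0\in\mathbb R$, every solution $x:[t_0-T,t_0+T]\to K_a$ and every adjoint solution $\psi$ along $x$. Otherwise $f$ is *critical on $K$*.

**Remark 2.2.** Suppose that $f$ and $D_xf$ are uniformly continuous. By compactness, $f$ is critical exactly when $f$, or a limit of its time translates, has an entire solution in $K$ with a non-zero bounded adjoint solution. This covers non-hyperbolic equilibria of limit systems, as well as the connecting orbits of the kind studied in [12]. For diffeomorphisms, the absence of bounded adjoint solutions is Mañé's characterisation of Axiom A with strong transversality [18].

**Lemma 2.3.** *Let $f$ be regular with constants $(T,a)$. There is an $\varepsilon>0$ such that $g\in\mathcal F$ satisfies (2.1) at $t_0$, with constants $(2T,a/2)$, whenever*

$$\int_{t_0-2T}^{t_0+2T}\|g(\cdot,t)-f(\cdot,t)\|_{C^1(K_a)}\,dt<\varepsilon .$$

*Proof.* Applying (2.1) twice gives the factor $4$ for $f$ on $[t_0-2T,t_0+2T]$. By Gronwall's inequality, solutions and adjoint solutions of $f$ and $g$ with the same data at $t_0$ are close on this interval. ∎

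Thus regularity is an open condition. It also survives a sufficiently fine mollification of a bounded step-function forcing with fixed step length.

Let $\mathcal B(f)$ be the set of entire solutions in $K$, with the topology of locally uniform convergence. We call $K$ *isolating* for $f$ if there is an $a>0$ such that, whenever $\|g-f\|_{C^0(K_a)}\le a$, every entire solution of $g$ in $K_a$ lies in $K$. An example is a ball on whose boundary $f$ points uniformly inwards.

**Proposition 2.4.** *If $f$ is regular on an isolating set $K$, then it is structurally stable in the following sense. There are $a,\varepsilon,C>0$ such that every $g\in\mathcal F$ with $\|g-f\|_{C^1(K_a)}<\varepsilon$ admits a homeomorphism $H:\mathcal B(f)\to\mathcal B(g)$ with*

$$\sup_{t\in\mathbb R}|H(x)(t)-x(t)|\le C\|g-f\|_{C^0(K_a)}\qquad\text{for all }x\in\mathcal B(f).$$

In particular, every bounded solution is tracked for all time by a solution of the perturbed equation. This is a version of known stability theorems [14, 23]. We include a short proof in Section 5.4.

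Finally we define entropy. For a compact interval $I$, let $\mathcal N(f,K,I,\delta)\ge1$ be the least number of sets of diameter at most $\delta$, in the supremum metric, which cover all solutions $I\to K$. This number is submultiplicative under subdivision of $I$, and is at most $e^{C(1+|I|)}$ for fixed $\delta$. Set

$$h(f,K):=\sup_{\delta>0}\ \limsup_{T\to\infty}\frac1T\log\sup_{|I|=T}\mathcal N(f,K,I,\delta).$$

This counts solutions of one equation, so a complicated forcing does not by itself give positive entropy. We express the absence of chaos as follows.

**Assumption 1.** There are a compact neighbourhood $K'$ of $K$ and an $\eta_0>0$ such that $h(f+sx+p,K')=0$ for all $|s|\le\eta_0$ and all $p\in C_b$ with $\|p\|\le\eta_0$.

## 3 Main results

### 3.1 Regularity or chaos

Our principal result holds for every $f\in\mathcal F$.

**Theorem 3.1.** *Let $f\in\mathcal F$, let $K$ be compact, and let $K'$ be a compact neighbourhood of $K$. There is a $c>0$ such that, for every $\eta\in(0,1]$, at least one of the following assertions is true.*

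1. *(Regularity) There is a smooth $p\in C_b$ with $\|p\|\le\eta$ such that $f+p$ is regular on $K$. If $f$ has period $\tau$ in $t$, then $p$ can be chosen periodic, with period a multiple of $\tau$.*
2. *(Chaos) There are $|s|\le\eta$ and $p\in C_b$ with $\|p\|\le\eta$ such that $h(f+sx+p,K')\ge c\eta^2$.*

Applying the theorem to $f+p$ and using Lemma 2.3 gives the density statement.

**Corollary 3.2.** *The forcings $p\in C_b$ for which $f+p$ satisfies Assumption 1 form an open set. Those for which $f+p$ is also regular on $K$ are open and dense in it.*

Section 6 shows that this open set is all of $C_b$ for every scalar equation, and for a large class of systems in each dimension.

### 3.2 The set of critical rates

Let $\Theta$ be a compact interval. Consider a family $f_\mu\in\mathcal F$, defined and smooth in $(x,\mu)$ for $\mu$ in a neighbourhood of $\Theta$. We assume that all $(x,\mu)$-derivatives are locally bounded, uniformly in $t$. Its critical set under the forcing $p$ is

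$$\mathcal C(p):=\{\mu\in\Theta: f_\mu+p\text{ is critical on }K\}.$$

A rate parameter has the following additional property.

**Assumption 2.** For every ball $B$, we have $\sup_{\mu,\mu'\in\Theta}\|f_\mu(\cdot,t)-f_{\mu'}(\cdot,t)\|_{C^1(B)}\to0$ as $|t|\to\infty$.

These conditions hold for (1.1) with $\Theta\subset(0,\infty)$ if $F$ is smooth with local bounds uniform in $t$, the ramp $\gamma$ has limits at $\pm\infty$, and each $z^j\gamma^{(j)}(z)$ is bounded. The past and future systems may depend on time in any way.

**Theorem 3.3.** *Let $\mathcal P\subset C_b$ be open, and suppose that $f_\mu+p$ satisfies Assumption 1, with a common $K'$, for all $\mu\in\Theta$ and $p\in\mathcal P$. Then the following hold for a residual set of $p\in\mathcal P$.*

1. *The set $\mathcal C(p)$ is compact and nowhere dense.*
2. *Under Assumption 2, for each $\mu\in\mathcal C(p)$ there is an entire solution in $K$ with a non-zero adjoint solution which decays exponentially as $t\to\pm\infty$.*
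3. *Under Assumption 2, the set $\mathcal C(p)$ has Hausdorff dimension zero.*

By Assertion 2, the decaying adjoint solution on which the Melnikov method of [12] rests is present at every critical rate. Assertion 3 complements the observation of Wang, Zheng and Altmann [26] that chaotic edge states produce fractal sets of critical rates. Generically, positive dimension requires chaos.

### 3.3 Morse–Smale dynamics or a horseshoe

For periodic equations, including autonomous ones, both alternatives can be made robust. A period map which sends a ball $K$ into its interior is *Morse–Smale on $K$* if its chain recurrent set in $K$ consists of finitely many hyperbolic periodic orbits whose invariant manifolds meet transversally. A *horseshoe* is a hyperbolic set on which the map is conjugate to the full shift on two symbols.

**Theorem 3.4.** *Let $f\in\mathcal F$ have period $\tau$ in $t$, and point uniformly inwards on the boundary of a ball $K$. For every $\eta>0$ there are smooth functions $s(t)\in\mathbb R$ and $p(t)\in\mathbb R^n$, bounded by $\eta$ and with a common period in $\tau\mathbb N$, such that the period map of*

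$$x'=f(x,t)+s(t)x+p(t)$$

*is Morse–Smale on $K$ or has a horseshoe in $K$.*

**Remark 3.5.** The period may grow as $\eta\to0$. Theorem 3.4 therefore does not settle the weak Palis conjecture in higher regularity.

## 4 Finite-time geometry

We cut off $f$ outside a large ball, so that all its $x$-derivatives are globally bounded. We also rescale time so that $\|D_xf\|\le1/10$ and the period, if there is one, is an integer. This only changes the constant $c$ in Theorem 3.1. Choose $a>0$ with $K_{4a}\subset K'$, and let $R$ bound both $|f|+1$ and $|x|$ for $x\in K'$.

In this section we fix $0<s\le\eta\le1$ and $\kappa>0$, and assume that

$$h(f+s'x+p,K')<\kappa\quad\text{for } s'\in\{0,s,-s\}\text{ and all }p\in C_b\text{ with }\|p\|\le\eta. \tag{4.1}$$

A measurable forcing with $|p|\le\eta$ is called *admissible*. Constants $C$ may depend on the data just fixed. They never depend on the forcing, or on the position or length of a time interval.

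We use two theorems of Yomdin.

**(Y1) Parametrisation** ([30]; see also [2, 3, 10]). *Let $r\in\mathbb N$ and $\kappa>0$. Let $\mathcal G$ be a family of smooth maps $\mathbb R^n\to\mathbb R^n$ whose derivatives of each positive order are uniformly bounded. There are $\delta,C>0$ with the following property. For $g_1,\dots,g_N\in\mathcal G$ and $z\in\mathbb R^n$, write $g^k=g_k\circ\dots\circ g_1$. Then the set*

$$\{y:|g^k(y)-g^k(z)|\le\delta\text{ for }0\le k\le N\}$$

*is covered by the images of at most $Ce^{\kappa N}$ maps $\theta:[0,1]^n\to\mathbb R^n$ with $\|D^j(g^k\circ\theta)\|\le1$ for $1\le j\le r$ and $0\le k\le N$.*

This is the usual iteration of the Yomdin–Gromov lemma. Using $r'\ge r$ derivatives, a block of $q$ maps with Lipschitz constant $\Lambda\ge1$ multiplies the number of charts by at most $C(n,r')\Lambda^{qn/r'}$. One takes $r'$ large, then $q$ large, then $\delta$ small.

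**(Y2) Quantitative Sard theorem** [29]. *Let $d\ge n$, and let $\phi:[0,1]^d\to\mathbb R^n$ have derivatives of orders $1,\dots,r$ bounded by $C_0$. For $0<\varepsilon\le1$, the image of the set where the $n$-th singular value of $D\phi$ is at most $\varepsilon$ has Lebesgue measure at most $C(d,n,r,C_0)\,\varepsilon^{1-d/r}$.*

### 4.1 Charts and tangencies

Let $I$ have integer endpoints. A *chart* on $I$ is a family of solutions $x_u$, $u\in[0,1]^n$, with $\|D_u^jx_u(k)\|\le1$ for all integers $k\in I$ and $1\le j\le4n$.

**Lemma 4.1.** *For admissible $p$ and $s'\in\{0,\pm s\}$, the solutions $I\to K_{3a}$ of $f+s'x+p$ are covered by at most $Ce^{3\kappa|I|}$ charts.*

*Proof.* Fix $\delta>0$. We claim that $\mathcal N(f+s'x+p,K',I,\delta)\le Ce^{2\kappa|I|}$ for all continuous admissible $p$.

If not, there are pairs $(p_j,I_j)$ with $|I_j|\to\infty$ and $\mathcal N\ge e^{2\kappa|I_j|}$. Given $T$, remove $(-T,T)$ from $I_j$. By submultiplicativity, for large $j$ one of the remaining intervals $J$ has $|J|\ge T$ and $\mathcal N\ge e^{\kappa|J|}$. We can therefore choose such intervals $J$ at mutual distance at least $1$, with lengths tending to infinity. Joining their forcings by linear interpolation gives a single $p\in C_b$ which contradicts (4.1).

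A measurable admissible $p$ can be approximated in $L^1(I)$ by a continuous one, so closely that solutions with equal initial values differ by less than $\min(a,\delta)$. The same bound therefore holds for $p$, on $K_{3a}$ and at scale $3\delta$. For small $\delta$, we may apply (Y1) to each set of the cover. ∎

Let $k_-\le m<k_+$ be integers. A solution on $[k_-,k_+]$ is *$\varepsilon$-tangential at $m$* if there is a unit vector $\ell$ such that every variational solution $v$ along it satisfies

$$|\ell\cdot v(m+1)|\le\varepsilon\,\min\Big\{\max_{k_-\le k\le m}|v(k)|,\ \max_{m<k\le k_+}|v(k)|\Big\}.$$

Here and below, $k$ denotes an integer.

**Lemma 4.2.** *Let $p$ be admissible and $\varepsilon\le1/4$. Consider the set of $b\in\mathbb R^n$ for which $f+p+b\mathbf 1_{[m,m+1)}$ has a solution $[k_-,k_+]\to K_a$ which is $\varepsilon$-tangential at $m$. This set has measure at most $Ce^{3\kappa(k_+-k_-)}\varepsilon^{1/2}$.*

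*Proof.* Let $G(z,b)$ be the flow map from time $m$ to time $m+1$. Variation of constants gives $\|D_bG-\mathbb I\|\le e^{1/10}-1<1/2$. Hence $G(z,b)=z'$ has a unique solution $b=\beta(z,z')$, and the derivatives of $\beta$ of each positive order are uniformly bounded.

Take charts $x_u$ on $[k_-,m]$ and $y_{u'}$ on $[m+1,k_+]$ from Lemma 4.1. They do not depend on $b$. For each pair of charts, put

$$\phi(u,u'):=\beta\big(x_u(m),y_{u'}(m+1)\big).$$

Every $b$ in the statement equals $\phi(u,u')$ for some pair, where $x_u$ and $y_{u'}$ are the two parts of the tangential solution. Differentiating in a direction $(\dot u,\dot u')$ gives

$$D_bG\;D\phi\,(\dot u,\dot u')=D_{u'}y_{u'}(m+1)\dot u'-D_zG\;D_ux_u(m)\dot u .$$

Each term on the right is the value at $m+1$ of a variational solution. The first of these solutions is bounded by $|\dot u'|$ at the integers $k>m$. The second is bounded by $|\dot u|$ at the integers $k\le m$. Thus $|\ell^{\mathrm T}D_bG\,D\phi|\le2\varepsilon$, and the $n$-th singular value of $D\phi$ is at most $4\varepsilon$. Apply (Y2) with $d=2n$ and $r=4n$, and sum over all pairs of charts. ∎

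Now consider an interval of integer length $N$, which we label $[0,N]$. Let $g_k$ be the flow map of $f+p$ from time $k-1$ to time $k$. The sampled solutions $(x(0),\dots,x(N))$ form an $n$-dimensional manifold $\Gamma=\Phi^{-1}(0)$, where

$$\Phi(y_0,\dots,y_N):=\big(y_k-g_k(y_{k-1})\big)_{k=1}^N .$$

We use Euclidean norms on these sequence spaces. At a solution $x$, write $L=D\Phi(x)$ and $A_k=Dg_k(x(k-1))$. Then $\ker L$ consists of the sampled variational solutions, and

$$(L^{\mathrm T}\xi)_k=\xi_k-A_{k+1}^{\mathrm T}\xi_{k+1},\qquad 0\le k\le N,\qquad \xi_0=\xi_{N+1}:=0 .$$

For $0<\lambda\le1$, we call $x$ *$\lambda$-degenerate* if $|L^{\mathrm T}\xi|\le\lambda|\xi|$ for some $\xi\ne0$.

**Lemma 4.3.** *A $\lambda$-degenerate solution is $N\lambda$-tangential at some $m$. Along a solution which is not $\lambda$-degenerate, every adjoint solution satisfies*

$$\max_{0\le k\le N}|\psi(k)|\le\lambda^{-1}\big(|\psi(0)|+|\psi(N)|\big). \tag{4.2}$$

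*Proof.* Choose $m$ and normalise $\xi$ so that $|\xi_{m+1}|=\max_k|\xi_k|=1$. Then $|L^{\mathrm T}\xi|\le\lambda\sqrt N$. For every variational solution, telescoping gives

$$\xi_{m+1}\cdot v(m+1)=-\sum_{k\le m}(L^{\mathrm T}\xi)_k\cdot v(k)=\sum_{k>m}(L^{\mathrm T}\xi)_k\cdot v(k).$$

The first claim follows from the Cauchy–Schwarz inequality. For the second, take $\xi=(\psi(1),\dots,\psi(N))$, for which $L^{\mathrm T}\xi=(-\psi(0),0,\dots,0,\psi(N))$. ∎

### 4.2 Neutral solutions and volume

A solution on $[0,N]$ is *$\varepsilon$-neutral* if some variational solution satisfies $\varepsilon\le|v(k)|\le1$ for $k=0,\dots,N$.

Write $z=x(0)$, $M_0=\mathbb I$ and $M_k=A_k\cdots A_1$. For $\sigma\in\mathbb R$ define

$$J_\sigma(z,p):=\Big(\det\sum_{k=0}^Ne^{2\sigma k}M_k^{\mathrm T}M_k\Big)^{1/2}\ \ge1 .$$

Thus $J_0\,dz$ is the volume element of $\Gamma$. The quantity $J_\sigma$ is obtained from $J_0$ by adding $\sigma\mathbb I$ to the matrix of the variational equation.

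**Lemma 4.4.** *Let $\lambda$ be sufficiently small, independently of $N$. Suppose that some solution in $K_a$ is $\lambda^2$-neutral and not $\lambda$-degenerate. Then the $(\lambda^2/3)$-neutral solutions in $K_{2a}$ occupy a subset of $\Gamma$ of volume at least $\lambda^{3n}/C$.*

*Proof.* Let $x$ be this solution and $v$ its neutral variational solution. Let $C_2\ge1$ bound all $\|D^2g_k\|$. Then $D\Phi$ is $C_2$-Lipschitz, whatever $N$ is. Set $\rho=\lambda^3/(8C_2)$.

The operator $L$ has a right inverse $L^+$ of norm at most $1/\lambda$, with range orthogonal to $\ker L$. For $u\in\ker L$ with $|u|\le\rho$, the map

$$u^\perp\mapsto u^\perp-L^+\Phi(x+u+u^\perp)$$

is a contraction of the $\rho$-ball of $(\ker L)^\perp$. Indeed, its values have norm at most $2C_2\rho^2/\lambda\le\rho$, and its Lipschitz constant is at most $2C_2\rho/\lambda\le1/4$. The fixed points give points $y=x+u+u^\perp\in\Gamma$ which project orthogonally onto a $\rho$-ball in $x+\ker L$. They therefore have volume at least $\rho^n/C$. The corresponding solutions lie in $K_{2a}$ if $\lambda$ is small.

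At such a point we have $|D\Phi(y)v|\le C_2|y-x|\max_k|v(k)|\le2C_2\rho$. Also $D\Phi(y)$ has a right inverse of norm at most $2/\lambda$. Hence there is a $\tilde v\in\ker D\Phi(y)$ with $|\tilde v-v|\le\lambda^2/2$. It satisfies $\lambda^2/2\le|\tilde v_k|\le3/2$ for all $k$, as required. ∎

The next lemma is the source of the first-order gain in $s$.

**Lemma 4.5.** *Along an $\varepsilon$-neutral solution,*

$$\sqrt{J_sJ_{-s}}\ \ge\ e^{sN/2}\Big(\frac{\varepsilon}{3N}\Big)^{n}J_0 .$$

*Proof.* Let $v$ be the neutral variational solution, and let $P_k$ be the orthogonal projection onto $v(k)^\perp$. Put

$$j_\sigma^2:=|v(0)|^{-2}\sum_{k=0}^Ne^{2\sigma k}|v(k)|^2 .$$

Let $\bar J_\sigma$ be the $(n-1)$-dimensional Jacobian of the map $u\mapsto(e^{\sigma k}P_kM_ku)_k$ on $v(0)^\perp$, with $\bar J_\sigma=1$ if $n=1$. The orthogonal projection $\bigoplus_kP_k$ annihilates the vector $(e^{\sigma k}v(k))_k$ and does not increase volumes. Hence

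$$J_\sigma\ge j_\sigma\bar J_\sigma. \tag{4.3}$$

For a reverse inequality at $\sigma=0$, take $u\perp v(0)$ and write $M_ku=c_kv(k)+P_kM_ku$. Then $c_0=0$. Since $\|A_{k+1}\|\le2$, we have $|c_{k+1}-c_k|\le2|P_kM_ku|/\varepsilon$. The Cauchy–Schwarz inequality gives

$$\sum_k|M_ku|^2\le\Big(1+\frac{4N^2}{\varepsilon^2}\Big)\sum_k|P_kM_ku|^2 .$$

Taking determinants of these quadratic forms on $v(0)^\perp$, we obtain

$$J_0\le j_0\,(3N/\varepsilon)^{n-1}\bar J_0. \tag{4.4}$$

By the Cauchy–Binet formula, $\bar J_\sigma^2$ is a sum of exponentials in $\sigma$ with non-negative coefficients. It is therefore log-convex, so $\bar J_s\bar J_{-s}\ge\bar J_0^2$. Keeping only the last term of $j_s$ and the first term of $j_{-s}$ gives $j_sj_{-s}\ge e^{sN}\varepsilon^2j_0^2/(N+1)$. Combining these two bounds with (4.3) and (4.4) proves the lemma. ∎

### 4.3 Random forcing

We now construct a random forcing which absorbs the terms $\pm sx$ at second-order cost.

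Let $V$ be the space of $\mathbb R^n$-valued functions on $[0,N)$ which are constant on dyadic cells of length $2^{-q}$. Put $\eta_1=\eta/(16\sqrt n)$. As a basis $(e_i)$ of $V$, take the coordinate vectors of $\mathbb R^n$ multiplied by the functions

$$\eta_1\mathbf 1_{[k,k+1)}\qquad\text{and}\qquad\eta_12^{-j/4}\,\mathsf h_J\quad(0\le j<q).$$

Here $J$ runs over the dyadic intervals of length $2^{-j}$, and the Haar function $\mathsf h_J$ equals $\pm1$ on the two halves of $J$. Since $1+\sum_{j\ge0}2^{-j/4}<8$, the forcing $p_\zeta=\sum_i\zeta_ie_i$ is admissible whenever all $|\zeta_i|\le2$.

Fix $w\in C^2(\mathbb R)$, supported in $[-1,1]$, with $\int w^2=1$. Let the $\zeta_i$ be independent, each with density $w^2$. Let $Z(p)$ be the set of initial values whose solutions under $f+p$ remain in $K_{2a}$ on $[0,N]$.

**Lemma 4.6.** *There is a constant $C_1\ge1$, depending only on $n$ and $R$, such that the following holds if $s\le\eta/C_1$. For each $N$, and all $q$ sufficiently large depending on $N$,*

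$$\mathbb E\int_{Z(p_\zeta)}\sqrt{J_sJ_{-s}}\;dz\ \le\ CN^{n/2}\exp\big[(C_1s^2/\eta^2+3\kappa)N\big].$$

*Proof.* For given $(z,\zeta)$, let $x$ be the solution of $f+p_\zeta$ with $x(0)=z$. Let $\bar x\in V$ take, on each cell, the value of $x$ at the left endpoint. Let $\alpha(z,\zeta)$ be the coordinate vector of $s\bar x$. Write

$$D:=\{(z,\zeta):\ \max_i|\zeta_i|\le1,\ z\in Z(p_\zeta)\}.$$

On $D$, the solution $x$ is bounded by $R$ and is $R$-Lipschitz. Hence $|\alpha_i|\le\bar\alpha_i$, where $\bar\alpha_i=sR/\eta_1$ for the indicator functions and $\bar\alpha_i=sR\,2^{-3j/4}/\eta_1$ for the Haar functions of level $j$. There are $nN2^j$ basis elements of level $j$, so

$$\sum_i\bar\alpha_i^2\le5nN(sR/\eta_1)^2. \tag{4.5}$$

All $\bar\alpha_i$ are at most $1$ if $C_1$ is large.

*Comparison of densities.* The function $\theta\mapsto w(u+\theta)w(u-\theta)$ is even and has a bounded second derivative. Thus $w(u)^2\le w(u+\theta)w(u-\theta)+C_w\theta^2$ for a constant $C_w$. Define

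$$\pi_i:=(w^2+C_w\bar\alpha_i^2)\mathbf 1_{[-2,2]},\qquad \pi(\zeta):=\prod_i\pi_i(\zeta_i).$$

The Cauchy–Schwarz inequality gives $w(u)^4\le\pi_i(u-\theta)\pi_i(u+\theta)$ for $|u|\le1$ and $|\theta|\le\bar\alpha_i$. By (4.5), for a suitable $C_1$,

$$\int\pi\,d\zeta=\prod_i(1+4C_w\bar\alpha_i^2)\le e^{C_1s^2N/\eta^2}. \tag{4.6}$$

A second application of Cauchy–Schwarz bounds the expectation in the lemma by $\sqrt{E_+E_-}$, where

$$E_\pm:=\iint_DJ_{\pm s}(z,p_\zeta)\,\pi\big(\zeta\mp\alpha(z,\zeta)\big)\,d\zeta\,dz .$$

*Change of variables.* We estimate $E_+$. The same argument applies to $E_-$. For fixed $z$, the map $\zeta\mapsto\zeta'=\zeta-\alpha(z,\zeta)$ represents the map $p\mapsto p-s\bar x$ of $V$. The value of $\bar x$ on a cell depends only on the values of $p$ on earlier cells. In terms of cell values, the map is therefore triangular with identity diagonal. So it is a bijection which preserves Lebesgue measure.

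Let $y$ solve $y'=f(y,t)+sy+p_{\zeta'}(t)$ with $y(0)=z$. Let $\tilde J(z,\zeta')\ge1$ be the volume element of the manifold of sampled solutions of this equation. On $D$, the function $x$ solves the same equation up to the error $s(\bar x-x)$, which is at most $R2^{-q}$. By Gronwall's inequality, $y-x\to0$ as $q\to\infty$, uniformly on $D$. Likewise, the fundamental matrices along $y$ approach $e^{sk}M_k$. For large $q$, it follows that $y$ stays in $K_{3a}$ and that $J_s(z,p_\zeta)\le2\tilde J(z,\zeta')$. Consequently

$$E_+\le2\int\pi(\zeta')\int_{\{z:\ y([0,N])\subset K_{3a}\}}\tilde J(z,\zeta')\,dz\,d\zeta' .$$

The forcing $p_{\zeta'}$ is admissible on the support of $\pi$. By Lemma 4.1, the inner integral is the volume of a set covered by $Ce^{3\kappa N}$ charts. Each chart has volume at most $(N+1)^{n/2}$. Together with (4.6), this proves the lemma. ∎

## 5 Proofs

### 5.1 Proof of Theorem 3.1

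With $C_1$ as in Lemma 4.6, set

$$s=\frac{\eta^2}{8C_1},\qquad\chi=\frac{s}{40n},\qquad\kappa=\frac{\chi}{20}=:c\eta^2,\qquad\lambda=e^{-\chi N}.$$

Suppose that Assertion 2 fails. Then (4.1) holds, and Section 4 applies. We construct the forcing in three steps.

**Step (i): Good blocks.** Call an admissible forcing on an interval of length $N$ *good* if no solution in $K_a$ on this interval is $\lambda$-degenerate or $\lambda^2$-neutral. We claim that $p_\zeta$ is good with probability tending to $1$ as $N\to\infty$, uniformly in the position of the interval.

By Lemma 4.3, a $\lambda$-degenerate solution is $N\lambda$-tangential at one of $N$ possible times $m$. The vector coefficient of $\mathbf 1_{[m,m+1)}$ in $p_\zeta$ has a bounded density and is independent of the other coefficients. Conditioning on those and using Lemma 4.2, we see that a $\lambda$-degenerate solution in $K_a$ exists with probability at most

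$$CNe^{3\kappa N}(N\lambda)^{1/2}.$$

This tends to zero, since $3\kappa<\chi/2$.

Now suppose that some solution in $K_a$ is $\lambda^2$-neutral but not $\lambda$-degenerate. Lemmas 4.4 and 4.5 give

$$\int_{Z(p_\zeta)}\sqrt{J_sJ_{-s}}\,dz\ \ge\ \frac{\lambda^{3n}}{C}\,e^{sN/2}\Big(\frac{\lambda^2}{9N}\Big)^n\ \ge\ \frac{e^{3sN/8}}{CN^n}.$$

By Lemma 4.6, the expectation of the left-hand side is at most $CN^{n/2}e^{sN/4}$. Markov's inequality bounds the probability of this case by $CN^{2n}e^{-sN/8}$. This proves the claim.

**Step (ii): Joining the blocks.** Take $N$ large and put $t_j=j(N+1)$ for $j\in\mathbb Z$. Choose a good forcing on every block $I_j=[t_j,t_{j+1}-1]$.

On the gap $[t_j-1,t_j)$ we use a constant forcing $b_j$ with $|b_j|\le\eta$. We choose it so that no solution $[t_{j-1},t_{j+1}-1]\to K_a$ is $4\lambda$-tangential at $t_j-1$. This is possible for large $N$, because by Lemma 4.2 the excluded values have measure at most $Ce^{6\kappa N}\lambda^{1/2}$, and $6\kappa<\chi/2$. The condition on $b_j$ involves no other gap, so all these choices are compatible. They define an admissible forcing $p$ on $\mathbb R$.

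**Step (iii): Regularity.** Let $\psi$ be an adjoint solution along a solution $[t_{j-1},t_{j+1}]\to K_a$. We claim that

$$\max\{|\psi(t_{j-1})|,|\psi(t_{j+1})|\}\ge2|\psi(t_j)|. \tag{5.1}$$

If not, normalise so that $|\psi(t_j)|=1$. The norm of $\psi$ changes by a factor of at most $e^{1/10}$ across a gap. Hence (4.2) gives $|\psi(k)|\le4/\lambda$ on both $I_{j-1}$ and $I_j$.

The solution is not $\lambda^2$-neutral on either block. On each block, every variational solution therefore satisfies $\min_k|v(k)|\le\lambda^2\max_k|v(k)|$. Evaluating the constant $\psi\cdot v$ where this minimum is attained, we find

$$|\psi(t_j)\cdot v(t_j)|\le4\lambda\max_{k\in I}|v(k)|\qquad\text{for } I=I_{j-1}\text{ and }I=I_j .$$

So the solution is $4\lambda$-tangential at $t_j-1$, contrary to Step (ii). This proves (5.1).

Iterating (5.1) $i$ times gives growth by $2^i$ within time $i(N+1)$ of any $t_j$. Passing from an arbitrary time to the nearest $t_j$ costs a factor of at most $e^{N+1}$. Taking $2^i\ge2e^{N+1}$ yields (2.1) with $T=(i+1)(N+1)$.

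The forcing $p$ has fixed step length $2^{-q}$, so by Lemma 2.3 it can be mollified. If $f$ is periodic, take $N+1$ to be a multiple of the period, and make the same choices for every $j$. ∎

### 5.2 Proof of Theorem 3.3

By Lemma 2.3, the set $\mathcal C(p)$ is closed. Applying Corollary 3.2 at a countable dense set of values of $\mu$ proves Assertion 1.

Now impose Assumption 2, and normalise the family as in Section 4. Fix $\mu_0\in\Theta$, and let $p$ belong to the open dense subset of $\mathcal P$ for which $f_{\mu_0}+p$ is regular. For $|b|\le1$, put $p_b=p+b\mathbf 1_{[0,1)}$.

**Proving Assertion 2.** By Lemma 2.3 and Assumption 2, all the equations $f_\mu+p_b$ satisfy (2.1) for $|t_0|\ge T_0$, with common constants $T_0,T,a$.

Let $\mu\in\mathcal C(p_b)$. For each $j$, inequality (2.1) with constants $(j,1/j)$ fails at some time. For large $j$, this time lies in $[-T_0,T_0]$. Passing to a subsequential limit gives an entire solution in $K$ with a bounded adjoint solution $\psi\ne0$.

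By (2.1), the supremum of $|\psi|$ is attained in $[-T_0,T_0]$. Moreover,

$$\sup_{|t|\ge\tau+T}|\psi(t)|\le\tfrac12\sup_{|t|\ge\tau}|\psi(t)|\qquad\text{for }\tau\ge T_0 .$$

After normalising so that $|\psi(1)|=1$, we obtain

$$|\psi(t)|\le Ce^{-\chi|t|}, \tag{5.2}$$

with $C,\chi>0$ independent of $\mu$ and $b$. The case $b=0$ is Assertion 2.

**Proving Assertion 3.** First we count solutions for all $\mu$ together. Fix $\kappa,\delta>0$. For each $\mu$, zero entropy provides a $T_\mu$ with $\mathcal N(f_\mu+p,K',I,\delta/3)\le e^{\kappa T_\mu}$ whenever $|I|=T_\mu$. On such intervals, solutions in $K$ for nearby parameters lie within $\delta/3$ of solutions of $f_\mu+p$ in $K'$. By submultiplicativity and compactness of $\Theta$, the solutions $I\to K$ of all the equations $f_\mu+p$ are covered by $Ce^{\kappa|I|}$ sets of diameter $\delta$.

Let $\vartheta\in(0,1)$, and let $U=[\mu_1,\mu_1+\rho]\subset\Theta$ with $\rho$ small. We claim that

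$$\operatorname{Leb}\{|b|\le1:\ \mathcal C(p_b)\cap U\ne\emptyset\}\le C_\vartheta\,\rho^{1-\vartheta}. \tag{5.3}$$

Write $\mu=\mu_1+\rho\nu$, and append the equation $\nu'=0$. Put $N=\lceil\chi^{-1}\log(1/\rho)\rceil$. By the preceding count and (Y1), the solutions in $K\times[0,1]$ on each of $[-N,0]$ and $[1,N]$ are covered by $Ce^{2\kappa N}$ charts. These charts have dimension $n+1$, and we take them with $r$ bounded derivatives.

As in Lemma 4.2, a pair of charts defines a map $\phi:[0,1]^{2n+2}\to\mathbb R^n$. Its value is the $b$ which carries the left solution at time $0$ to the right solution at time $1$, using the value of $\nu$ from the left chart. Each $b$ in (5.3) is the value of some $\phi$ at a point representing a solution for which (5.2) holds.

At that point, $D_bG\,D\phi$ applied to a unit vector is the difference of the values at $t=1$ of two solutions of equations

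$$v'=D_xf_\mu\,v+\rho\,\dot\nu\,\partial_\mu f_\mu,\qquad|\dot\nu|\le1 .$$

One of them satisfies $|v(-N)|\le1$, and the other $|v(N)|\le1$. Since $(\psi\cdot v)'=\rho\dot\nu\,\psi\cdot\partial_\mu f_\mu$, the bound (5.2) gives $|\psi(1)\cdot v(1)|\le C\rho$ for both. Thus the $n$-th singular value of $D\phi$ is at most $C\rho$. By (Y2), the measure in (5.3) is at most $Ce^{4\kappa N}\rho^{1-(2n+2)/r}$. Choosing $r$ large and $\kappa$ small proves (5.3).

Divide $\Theta$ into intervals of length $\rho$, and average over $b$ in any fixed small ball about $0$. For some such $b$, at most $C\rho^{-\vartheta}$ of the intervals meet $\mathcal C(p_b)$. For small $\rho$, the set $\mathcal C(p_b)$ therefore has a finite cover by open intervals $U_i$ with $\sum_i|U_i|^{2\vartheta}<\vartheta$.

By Lemma 2.3 and compactness, the same intervals cover the critical set after a small change of the forcing, including a mollification of the pulse. So the forcings admitting such a cover are open and dense in $\mathcal P$. Intersecting these sets over $\vartheta=1/2,1/3,\dots$ proves Assertion 3. ∎

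### 5.3 Proof of Theorem 3.4

Here we scale time so that $\tau=1$. Choose $a$ so that $f$ points uniformly inwards on the shell $K_{2a}\setminus K$, and set $K'=K_a$. We take $\eta$ small enough that all perturbations below have the same property. It suffices to find perturbations of size $O(\eta)$.

**The case of zero entropy.** Suppose that $h(f+sx+p,K')=0$ for all $|s|\le\eta$ and all $p\in C_b$ with $\|p\|\le\eta$. Theorem 3.1 gives a periodic $p$ for which $f+p$ is regular. The adjoint cocycle then has no non-zero bounded orbit over any entire orbit in $K$.

A linear cocycle without non-zero bounded orbits over a compact chain recurrent base is hyperbolic [24]. By duality, the chain recurrent set of the period map is hyperbolic, and hence is a finite union of basic sets. An infinite basic set has positive entropy, so each of them is a periodic orbit. At a non-transversal intersection of their invariant manifolds, a covector annihilating both tangent spaces would have a bounded adjoint orbit. Thus the period map is Morse–Smale.

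**The case of positive entropy.** Otherwise, after absorbing a term $s_0x$ into $f$, we have $h(f+p_0,K')>0$ for some $\|p_0\|\le\eta$. We adapt Katok's construction of horseshoes [13]. Zero Lyapunov exponents are removed by damping along one orbit, in the spirit of Franks' lemma [9].

Let $\Omega$ be the closed $\eta$-ball of $L^\infty(\mathbb R,\mathbb R^n)$ with the weak-$*$ topology, and let $g_p$ be the time-one map of $f+p$. Then

$$S(p,z)=(p(\cdot+1),g_p(z))$$

is a continuous injective map of the compact metrisable space $\Omega\times K'$. We use three standard facts.

* The conditional variational principle [6] equates the growth rate of the largest separated sets in a fibre over $\Omega$ with the supremum of the measure entropies relative to $\Omega$. So there is an ergodic measure $\mathfrak m$ with relative entropy $h_0>0$.
* Let $\mathfrak m_p$ be its fibre measures, and let $B_N(z,\delta)$ denote the Bowen ball in a fibre. The relative Brin–Katok formula [32] states that $\lim_{\delta\to0}\liminf_{N\to\infty}-\frac1N\log\mathfrak m_p(B_N(z,\delta))=h_0$ almost everywhere.
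* Choose $0<s<\eta$ such that $3s$ is smaller than every positive Lyapunov exponent. For every small $\varepsilon>0$, Oseledets–Pesin reduction [13] gives measurable invertible matrices $Q(\omega)$, where $\omega=(p,z)$, such that
$$Q(S\omega)^{-1}Dg_p(z)\,Q(\omega)=\operatorname{diag}(A^u,A^c),\qquad\|(A^u)^{-1}\|\le e^{-2s},\quad\|A^c\|\le e^{\varepsilon},$$
with $A^u$ uniformly bounded. Dividing $Q$ by the cube of a slowly varying majorant of $\|Q^{\pm1}\|$, we also arrange that $\|Q\|\le1$ and $\|Q(S\omega)^{-1}\|\,\|Q(\omega)\|^2\le2$.

Put $\alpha=h_0/(10n^2)$, and take $\varepsilon<\min(s/4,\alpha/10)$. We call $(z,Q(\omega))$ the *data* of $\omega$. Choose $\delta>0$ and a set $E$ of measure greater than $3/4$ with the following properties. On $E$, the norm $\|Q^{-1}\|$ is bounded, and $\mathfrak m_p(B_N(z,\delta))\le e^{-2h_0N/3}$ for all $N$ beyond a fixed threshold. In addition, the data of each point of $E$ recur along its orbit, which can be arranged by the Poincaré recurrence theorem.

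*Two orbits with almost equal endpoints.* For large $N$, some fibre $p$ gives measure greater than $1/2$ to $E\cap S^{-N}E$. It therefore contains at least $\frac12e^{2h_0N/3}$ points of this set whose orbits are pairwise $\delta$-separated at some time before $N$.

Put $\varrho=e^{-\alpha N}$. The data at times $0$ and $N$ range over a bounded subset of $\mathbb R^{2n+2n^2}$, which is covered by $Ce^{2h_0N/5}$ sets of diameter $\varrho$. Hence two of the separated solutions, say $x$ and $y$, have $\varrho$-close data at both times. By recurrence, choose $P\ge2N$ such that the data of $x$ at times $P$ and $0$ are also $\varrho$-close. Consider the $P$-periodic equation

$$z'=f(z,t)+p(t)-s\mathbf 1_{[N,P)}(t)\,\big(z-x(t)\big),\qquad0\le t<P. \tag{5.4}$$

It is solved by $x$ on $[0,P]$ and by $y$ on $[0,N]$. Along $x$, each one-step derivative in $[N,P]$ is multiplied by $e^{-s}$.

*Shadowing.* For $\mathbf a\in\{0,1\}^{\mathbb Z}$ and $k=jP+i$ with $0\le i<P$, define $(z_k,Q_k)$ as follows. It is the data of $y$ at time $i$ if $\mathbf a_j=1$ and $i<N$. Otherwise it is the data of $x$ at time $i$. In the coordinates $z=z_k+Q_ku_k$, the one-step maps of (5.4) become

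$$u_{k+1}=B_ku_k+R_k(u_k),\qquad|R_k(0)|+\|DR_k(0)\|\le C\varrho,\qquad\|D^2R_k\|\le C .$$

Here $B_k$ is the block diagonal matrix above, multiplied by $e^{-s}$ at damped steps. The errors at $u_k=0$ arise only where the data are switched. There $\|Q_{k+1}^{-1}\|$ is bounded, so $C$ does not depend on $N$ or $P$.

The first block of $B_k$ expands by at least $e^s$ at every step. Among $l\ge N$ consecutive steps, at least $(l-N)/2$ are damped. So the product of $l$ consecutive second blocks has norm at most $e^{\varepsilon N-s\max(l-N,0)/4}$. For large $N$, the operator $u\mapsto(u_{k+1}-B_ku_k)_k$ therefore has an inverse on $\ell^\infty$ of norm at most $\Lambda:=e^{2\varepsilon N}$.

Since $\Lambda^2\varrho\to0$, the contraction principle gives a unique solution with $\|u\|_\infty\le2C\Lambda\varrho$. By uniqueness and compactness, the resulting orbit depends continuously on $\mathbf a$. Shifting $\mathbf a$ corresponds to applying the period map. Distinct sequences give distinct orbits, because $2C\Lambda\varrho<\delta/3$ for large $N$.

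The linearised operator along each of these orbits is still invertible on $\ell^\infty$, with a uniform bound. This is equivalent to a uniform exponential dichotomy [11, Section 7.6]. We have thus found a horseshoe. It lies in the interior of $K$ by the inflowing condition. It persists when the coefficients of (5.4) are mollified, since this changes the period map only slightly in $C^1$. ∎

### 5.4 Proof of Proposition 2.4

Define $\Phi$ and $\Psi$ for $f$ and $g$ as in Section 4.1, now on bounded sequences indexed by $\mathbb Z$. Write $L_x=D\Phi(x)$.

Let $x\in\mathcal B(f)$, and let $\xi$ be a bounded sequence. Compare $\xi$ with the adjoint solution through $\xi_k$, and iterate (2.1). For a fixed integer $T'$, this gives

$$2|\xi_k|\le\max_{|j-k|\le T'}|\xi_j|+C\max_{|j-k|\le T'}|(L_x^{\mathrm T}\xi)_j| .$$

Iterating this inequality, we obtain $|\xi_k|\le C\sum_j2^{-|j-k|/T'}|(L_x^{\mathrm T}\xi)_j|$. By Young's inequality, $L_xL_x^{\mathrm T}$ is uniformly positive on $\ell^2$. It is also banded, so a Neumann series shows that the entries of its inverse decay exponentially away from the diagonal. Hence $L_xL_x^{\mathrm T}$ is uniformly invertible on $\ell^\infty$. By Lemma 2.3 and the closeness of $D\Phi$ to $D\Psi$, the same holds for $L_yL_y^{\mathrm T}$ with $y\in\mathcal B(g)$.

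Consider the following two problems in $\ell^\infty$.

* Given $x\in\mathcal B(f)$, solve $\Psi(x+L_x^{\mathrm T}u)=0$ for $u$ near $0$.
* Given $y\in\mathcal B(g)$, solve $x+L_x^{\mathrm T}u=y$ and $\Phi(x)=0$ for $(x,u)$ near $(y,0)$.

On balls of fixed small radius, their linearisations are close to

$$L_xL_x^{\mathrm T}\qquad\text{and}\qquad\begin{pmatrix}\mathbb I&L_y^{\mathrm T}\\L_y&0\end{pmatrix}$$

respectively. Both operators are uniformly invertible. By the contraction principle, each problem has a unique solution in such a ball, at distance at most $C\|g-f\|_{C^0(K_a)}$ from its centre. The new solutions lie in $K$, because $K$ is isolating.

Define $H(x)=x+L_x^{\mathrm T}u$ by the first problem. By uniqueness, the second problem provides its inverse. The defining equations are preserved under pointwise limits, and both $\mathcal B(f)$ and $\mathcal B(g)$ are compact. Hence $H$ is a homeomorphism. ∎

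## 6 Application to scalar equations and cascades

### 6.1 Generic structural stability

Call $f\in\mathcal F$ a *cascade* if $x=(x^1,\dots,x^m)$ splits into blocks of dimension one or two such that:

* the component $f^i$ depends only on $x^1,\dots,x^i$ and $t$;
* in each two-dimensional block, the off-diagonal entries of $D_{x^i}f^i$ are both non-negative everywhere, or both non-positive everywhere.

Every scalar equation is a cascade, and so is every planar cooperative or competitive system.

**Proposition 6.1.** *Let $f$ be a cascade and let $K$ be compact. Then $f+p$ is regular on $K$ for an open and dense set of $p\in C_b$. For families of cascades, Theorem 3.3 applies with $\mathcal P=C_b$.*

*Proof.* Adding $sx+p$ preserves the cascade structure. It is therefore enough to show that cascades have zero entropy on every compact set.

Consider one block, with the earlier blocks replaced by a given bounded input. Each coordinate of the difference of two solutions changes sign at most once. For a scalar block this follows from uniqueness. For a planar block, we may assume that it is cooperative by reflecting a coordinate. If one coordinate of the difference vanishes, the difference lies in one of the two closed quadrants $\pm[0,\infty)^2$, and it remains there.

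On an interval $I$, the coordinates of solutions in a compact set are uniformly bounded and Lipschitz. Take a fine grid of $O(1+|I|)$ points in the plane of time and one coordinate. Assign to each solution the set of grid points strictly below the graph of that coordinate. This set determines the coordinate to any prescribed accuracy, if the grid is fine enough.

No three grid points are shattered by these sets. Two points at the same time cannot be shattered. For three points at different times, the two alternating patterns would give two sign changes. By the Sauer–Shelah lemma, only $O((1+|I|)^2)$ sets occur. The solutions of the block are thus covered by $C_\delta(1+|I|)^4$ sets of diameter $\delta/3$, uniformly over inputs with values in a fixed ball.

We now use induction on the number of blocks. Given $\kappa>0$ and $0<\delta<1$, choose $T$ with $C_\delta(1+T)^4\le e^{\kappa T}$, where the count is made on a ball enlarged by $1$. Choose $\delta'\le\delta$ so that a change of $\delta'$ in the input moves solutions by at most $\delta/3$ over time $T$. Cover the solutions of the earlier blocks by sets of diameter $\delta'$, select one input from each set, and divide $I$ into pieces of length at most $T$. The covering number of the enlarged system at scale $2\delta$ is then at most $e^{\kappa(|I|+T)}$ times that of the earlier blocks at scale $\delta'$. Since $\kappa$ is arbitrary, the entropy remains zero. ∎

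For example, consider a chain of tipping elements

$$x_i'=x_i-x_i^3+g_i\big(x_1,\dots,x_{i-1},\gamma(\mu t),t\big)+p_i(t),\qquad i=1,\dots,n,$$

with bounded couplings $g_i$ satisfying the conditions of Section 3.2. A large ball is isolating and contains all bounded entire solutions. For generic $p$, the set of these solutions is structurally stable at every rate $\mu\in\Theta$ outside a compact set of Hausdorff dimension zero.

### 6.2 Persistent criticality in the plane

Density of regular systems fails in general once $n\ge2$. The following example uses the idea behind Smale's counterexample [25] to the density of structural stability.

Let $F$ be a smooth $1$-periodic planar vector field whose period map has a Plykin attractor [21] containing the origin. Set $f=-x$ for $t<0$ and $f=F$ for $t\ge0$, and let $K$ be a large ball.

Every $g$ which is $C^1$-close to $f$ has a solution which stays near the origin for $t\le0$. For $t\ge0$, this solution is trapped near the attractor. The invariant cone fields persist, so its variational equation has an exponential dichotomy on $[0,\infty)$ with one unstable direction. An adjoint solution annihilating the stable direction decays as $t\to\infty$. Every adjoint solution decays as $t\to-\infty$. Hence all such $g$ are critical on $K$.

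Thus a transition from a sink into a chaotic attractor is persistently critical, and Assertion 2 cannot be omitted from Theorem 3.1. Appending contracting directions gives examples in every higher dimension.

## 7 Summary and outlook

We have shown that, in any dimension and for any bounded time dependence, criticality can be removed by an arbitrarily small additive forcing unless nearby equations have positive entropy. For scalar equations and cascades, this gives an unconditional density theorem. For generic non-chaotic families, critical rates form a set of dimension zero, and each is accompanied by an exponentially decaying adjoint solution. This holds without any of the structural assumptions on the past and future systems used in [1, 12, 28].

Three limitations remain. First, outside the periodic case, the chaotic alternative gives positive entropy, but we have not shown that it can be made persistent under further perturbation. Second, our forcings are small in the supremum norm, and they need not be almost periodic when $f$ is. Density within a prescribed class of recurrent forcings is a separate question. Third, the volume estimates are finite-dimensional. An extension to parabolic equations would require a substitute for Yomdin's parametrisation on the attractor.

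## References

[1] P. Ashwin, C. Perryman and S. Wieczorek, *Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping*, Nonlinearity 30 (2017).

[2] D. Burguet, *A proof of Yomdin–Gromov's algebraic lemma*, Israel J. Math. 168 (2008).

[3] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).

[4] S. Crovisier, *Birth of homoclinic intersections: a model for the central dynamics of partially hyperbolic systems*, Ann. of Math. 172 (2010).

[5] S. Crovisier and E. Pujals, *From zero to positive entropy*, arXiv:2302.05484.

[6] T. Downarowicz and J. Serafin, *Fiber entropy and conditional variational principles in compact non-metrizable spaces*, Fund. Math. 172 (2002).

[7] D. Dragičević and M. Onitsuka, *New conditions for Lipschitz shadowing of nonautonomous dynamics*, arXiv:2611.39545.

[8] J. Dueñas, C. Núñez and R. Obaya, *Critical transitions in d-concave nonautonomous scalar ordinary differential equations appearing in population dynamics*, SIAM J. Appl. Dyn. Syst. 22 (2023).

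[9] J. Franks, *Necessary conditions for stability of diffeomorphisms*, Trans. Amer. Math. Soc. 158 (1971).

[10] M. Gromov, *Entropy, homology and semialgebraic geometry*, Astérisque 145–146 (1987).

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[12] S. Jelbart, *Rate and bifurcation induced transitions in asymptotically slow-fast systems*, arXiv:2401.08482.

[13] A. Katok and L. Mendoza, *Dynamical systems with nonuniformly hyperbolic behavior*, supplement to A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[14] S. G. Kryzhevich and V. A. Pliss, *Structural stability of nonautonomous systems*, Differ. Equ. 39 (2003).

[15] L. M. Lerman and E. V. Gubina, *Nonautonomous gradient-like ODEs on the circle: classification, structural stability and autonomization*, arXiv:1801.10336.

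[16] L. M. Lerman and L. P. Shilnikov, *On the classification of structurally stable nonautonomous systems of second order with a finite number of cells*, Soviet Math. Dokl. 14 (1973).

[17] I. P. Longo, C. Núñez, R. Obaya and M. Rasmussen, *Rate-induced tipping and saddle-node bifurcation for quadratic differential equations with nonautonomous asymptotic dynamics*, SIAM J. Appl. Dyn. Syst. 20 (2021).

[18] R. Mañé, *Characterizations of AS diffeomorphisms*, in Lecture Notes in Math. 597, Springer, 1977.

[19] M. M. Peixoto, *Structural stability on two-dimensional manifolds*, Topology 1 (1962).

[20] C.-E. Pfister, *On the symmetry of the Gibbs states in two dimensional lattice systems*, Comm. Math. Phys. 79 (1981).

[21] R. V. Plykin, *Sources and sinks of A-diffeomorphisms of surfaces*, Mat. Sb. 94 (1974).

[22] E. Pujals and M. Sambarino, *Homoclinic tangencies and hyperbolicity for surface diffeomorphisms*, Ann. of Math. 151 (2000).

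[23] J. W. Robbin, *A structural stability theorem*, Ann. of Math. 94 (1971).

[24] J. F. Selgrade, *Isolated invariant sets for flows on vector bundles*, Trans. Amer. Math. Soc. 203 (1975).

[25] S. Smale, *Structurally stable systems are not dense*, Amer. J. Math. 88 (1966).

[26] J. Q. Wang, Y. Zheng and E. G. Altmann, *Fractals in rate-induced tipping*, arXiv:2601.16373.

[27] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).

[28] S. Wieczorek, C. Xie and P. Ashwin, *Rate-induced tipping: thresholds, edge states and connecting orbits*, Nonlinearity 36 (2023).

[29] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983).

[30] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).

[31] Z. Zhang, *On topological genericity of the mode-locking phenomenon*, Math. Ann. 376 (2020).

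[32] Y. Zhu, *On local entropy of random transformations*, Stoch. Dyn. 8 (2008).
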